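\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Simple Frobenius algebras in tensor categories of moderate growth need not be exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
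A simple algebra in a finite tensor category is exact. This was conjectured by Etingof and Ostrik, who proved it for Frobenius algebras, and it was proved in general by Coulembier, Stroi\'nski and Zorman. We show that the theorem does not extend to tensor categories of moderate growth, even if the category is semisimple and the algebra is Frobenius. Over an algebraically closed field of any characteristic, we construct a semisimple spherical tensor category of moderate growth, and a simple symmetric Frobenius algebra in it whose category of modules is not semisimple. In particular, the bimodules over this algebra form a monoidal category with simple unit whose tensor product is not exact. The category is obtained by integrating functions of points on a circle against the Euler characteristic.
\end{abstract}

\section{Introduction}\label{se:intro}

By Wedderburn's theorem, every module over a finite dimensional simple algebra is projective. For algebras in a tensor category $\C$, the corresponding property is exactness \cite{EO04,EGNO}: an algebra $A$ is exact if $P\ot M$ is a projective $A$-module for every $A$-module $M$ and every projective object $P$ of $\C$. Etingof and Ostrik conjectured that every simple algebra in a finite tensor category is exact \cite[Conjecture B.6]{EO21}. They proved this under an extra assumption, which holds for Frobenius algebras \cite[Theorem B.1]{EO21}. For representations of a finite dimensional Hopf algebra the statement follows from the work of Skryabin \cite{Sk07}, and Shimizu \cite{Sh} reformulated the conjecture as saying that simple algebras are quasi-Frobenius. It was settled by Coulembier, Stroi\'nski and Zorman \cite[Theorem 7.1]{CSZ}. They show that the following conditions on an algebra $A$ in a finite tensor category are equivalent:
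\begin{enumerate}
\item[(a)] $A$ is exact;
\item[(b)] $A$ is a finite product of simple algebras;
\item[(c)] $A$ has no non-zero nilpotent ideal.
\end{enumerate}

These conditions make sense in every tensor category with enough projectives, and the problem arises whether finiteness is needed. Two recent results bear on it. Coulembier and Sherman \cite[Lemma 4.5]{CS} found a commutative algebra in the Delannoy category that satisfies (c) but not (b). The Delannoy category is semisimple, but its growth is superexponential. Skryabin \cite{Sk25} constructed Hopf algebras that are not flat over a finite dimensional Hopf subalgebra. Their categories of comodules have moderate growth, but by a theorem of Chirvasitu \cite{Ch} they cannot be semisimple. Neither result decides the case of semisimple categories of moderate growth. This is the natural case to consider, since moderate growth is the hypothesis that takes the place of finiteness in Deligne's theorem \cite{De} and in the rigidity theorem of Etingof and Penneys \cite{EP}.

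We show that the answer in this case is negative, and that it stays negative for Frobenius algebras. Our main result, Theorem \ref{th:main}, gives a semisimple spherical tensor category $\C$ of moderate growth and a simple symmetric Frobenius algebra $A$ in $\C$ such that
\[
\End_A(A)\cong k[t]/(t^2).
\]
Hence $A$ is not exact. Thus not only the theorem of \cite{CSZ} fails in $\C$, but also the earlier special case from \cite{EO21}.

The category is constructed in Section \ref{se:cat}. Its morphisms are functions of finitely many points on an oriented circle, composed by integration against the Euler characteristic. This use of Euler calculus \cite{Vi} in tensor categories is due to Harman, Snowden and Snyder \cite{HS,HSS1,HSS2}, and the way in which the variables are attached to a morphism is that of Jones' spin planar algebras \cite{Jo}. To obtain moderate growth, we only allow functions assembled from the triangles of a triangulated polygon. The point to be proved is that this class is closed under integration (Lemma \ref{le:planar}). Planar versions of the Delannoy categories are the subject of \cite{PD}. We claim no priority for the idea of passing to a planar subcategory, and we use no result of that paper.

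In Section \ref{se:alg} we show that the generating object $I$ of $\C$, which is simple and different from the unit, carries a non-zero associative multiplication. It can be thought of as concatenation of arcs, the product being zero when the arcs together go all the way around the circle. Related arc categories occur in the work of Igusa and Todorov \cite{IT}. The algebra $I$ has no unit, but a matrix algebra over $I$ contains a non-zero idempotent, and $A$ is the corresponding corner. As applications, we find that both implications (c)$\Rightarrow$(b) and (b)$\Rightarrow$(a) fail in $\C$, that the tensor product over $A$ is not exact, and that the theorem on simple transitive $2$-representations behind the proof in \cite{CSZ} does not extend to moderate growth.

We make no claim about categories that are braided or have a fiber functor. In particular, we do not settle the corresponding problem for comodule algebras over cosemisimple Hopf algebras.

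\section{Preliminaries}\label{se:prelim}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Tensor categories are understood as in \cite{EGNO}. Such a category has \emph{moderate growth} if for every object $X$ there is a constant $C$ such that $X^{\ot n}$ has length at most $C^n$ for all $n\geq 1$.

Let $(A,\mu)$ be a non-zero unital algebra in a tensor category $\C$. The product of subobjects $J,J'\subseteq A$ is the image $JJ'$ of $J\ot J'$ under $\mu$. The algebra is \emph{simple} if $0$ and $A$ are its only two-sided ideals. It is \emph{Frobenius} if there is a morphism $\lambda:A\to\one$ for which the pairing $\lambda\circ\mu$ is non-degenerate. If $\C$ is pivotal and the two morphisms $A\to A^*$ induced by this pairing coincide, then $A$ is \emph{symmetric Frobenius}.

We write $\C_A$ for the category of right $A$-modules. The space $\Hom_\C(\one,A)$ is a $k$-algebra with product $uv=\mu\circ(u\ot v)$, and
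\begin{equation}\label{eq:end}
\End_A(A)\cong \Hom_\C(\one,A).
\end{equation}
If $\C$ is semisimple, then $\one$ is projective, so $A$ is exact if and only if $\C_A$ is semisimple. In that case the algebra \eqref{eq:end} is semisimple.

A morphism $f$ in a spherical category is \emph{negligible} if $\mathrm{tr}(f\circ g)=0$ for every morphism $g$ in the opposite direction. We need the spherical case of \cite[Theorem 2.6]{EOss}.

\begin{theorem}[Etingof--Ostrik]\label{th:ss}
Let $\Pl$ be a $k$-linear Karoubian spherical category with finite dimensional morphism spaces and $\End(\one)=k$. Assume that every nilpotent endomorphism has trace zero. Then the negligible morphisms form a tensor ideal, and the quotient of $\Pl$ by this ideal is a semisimple spherical tensor category. Its simple objects are the indecomposable objects of $\Pl$ of non-zero dimension.
\end{theorem}

Next we recall Euler integration. Let $S$ be an oriented circle. We write $[\mathrm{X}]$ for $1$ if the statement X holds and for $0$ otherwise, and we put
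\[
c(x,y,z)=[\,x,y,z\in S\text{ are distinct and in positive cyclic order}\,].
\]
Suppose that $\Phi:S\to k$ is constant on each component of the complement of a non-empty finite set $T$. Let $\Phi(t^+)$ be the value of $\Phi$ immediately after $t$. Then
\begin{equation}\label{eq:int}
\int\Phi(y)\,dy=\sum_{t\in T}\bigl(\Phi(t)-\Phi(t^+)\bigr)
\end{equation}
does not depend on $T$. A point has measure $1$, and an open arc has measure $-1$.

A function $S^N\to k$ is \emph{invariant} if it is invariant under the diagonal action of the group of orientation preserving homeomorphisms of $S$. There are finitely many orbits on $S^N$, and six if $N=3$. If we fix at least one variable of an invariant function, then the space of the other variables is divided into finitely many open cells on which the function is constant. The iterated integral over these variables is the sum of the values on the cells, a cell of dimension $d$ being counted with the sign $(-1)^d$. It is therefore independent of the order of integration, and it is an invariant function of the variables that were fixed.

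Choose $\infty\in S$ and identify $S\setminus\{\infty\}$ with $\R$, preserving the orientation. The stabilizer of $\infty$ is then $\mathrm{Aut}(\R,<)$. The \emph{Delannoy category} is a semisimple symmetric tensor category attached to this group, see \cite{HS,HSS1}. It has an object $V_n$ for each of the sets $S^n=(\R\sqcup\{\infty\})^n$. A morphism $V_m\to V_n$ is an $\mathrm{Aut}(\R,<)$-invariant function $K(x;y)$ on $S^n\times S^m$. Morphisms are composed as integral kernels, and the trace of an endomorphism is $\int K(x;x)\,dx$. Traces in an abelian tensor category are additive on exact sequences \cite[Proposition 4.7.5]{EGNO}. Hence
\begin{equation}\label{eq:nil}
\text{nilpotent endomorphisms in the Delannoy category have trace zero.}
\end{equation}
This is the only property of the Delannoy category that we will use.

\section{A tensor category attached to the circle}\label{se:cat}

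Suppose that $N$ variables with values in $S$ are listed in a cyclic order. We place them at the vertices of a convex $N$-gon, and we draw the edges of a graph on these vertices as straight segments. The graph is \emph{non-crossing} if no two edges meet in an interior point. Adding a side of the polygon preserves this property. A \emph{clique} is a set of pairwise adjacent vertices.

\begin{definition}
For a non-crossing graph $\Gamma$, a \emph{$\Gamma$-monomial} is a product of invariant functions, each of which depends only on the variables in some clique of $\Gamma$. A function on $S^N$ is \emph{planar} if it is a linear combination of $\Gamma$-monomials, where $\Gamma$ ranges over all non-crossing graphs.
\end{definition}

\begin{lemma}\label{le:planar}
\begin{enumerate}
\item[(i)] For $N\geq 3$, the planar functions on $S^N$ form a space of dimension at most $24^{N-2}$.
\item[(ii)] For $N\geq 2$, the integral of a planar function with respect to one of its variables is planar for the induced cyclic order on the other variables.
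\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is trivial for $N=2$, so let $N\geq 3$. Every non-crossing graph is contained in a triangulation of the polygon, and every clique of a triangulation is contained in one of its $N-2$ triangles. Thus the planar functions are spanned by products with one invariant factor for each triangle of a triangulation.

(i) The number of triangulations is a Catalan number, and is at most $4^{N-2}$. For a given triangulation, the products span a space of dimension at most $6^{N-2}$.

(ii) Let $\Gamma$ be a triangulation, let $y$ be the variable of integration, and let $x_1,\dots,x_r$ be the neighbours of $y$ in $\Gamma$, in the order in which they follow $y$ around the polygon. The triangles containing $y$ are the $\{y,x_j,x_{j+1}\}$. So a $\Gamma$-monomial has the form $\Psi\,\Phi(y)$, where $\Psi$ is a monomial for the graph $\Gamma-y$, and
\[
\Phi(y)=\prod_{j=1}^{r-1}h_j(y,x_j,x_{j+1})
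\]
with $h_j$ invariant. As a function of $y$, it is locally constant away from the points $x_i$. Counting each of these points once, we obtain from \eqref{eq:int} that
\begin{equation}\label{eq:fan}
\int\Psi\,\Phi(y)\,dy=\sum_{i=1}^r\Psi\cdot\prod_{j<i}[x_j\neq x_i]\cdot\bigl(\Phi(x_i)-\Phi(x_i^+)\bigr).
\end{equation}
Let $\Gamma_i$ be obtained from $\Gamma-y$ by joining the vertex $x_i$ to all the other $x_j$. The new edges have a common endpoint, so they do not cross each other. An edge of $\Gamma-y$ crosses none of the edges $yx_l$. Hence both of its endpoints lie in the part of the boundary from $x_l$ to $x_{l+1}$, for some $l$, and it crosses no new edge. Therefore $\Gamma_i$ is non-crossing.

The sets $\{x_i,x_j,x_{j+1}\}$ are cliques of $\Gamma_i$. Both $h_j(x_i,x_j,x_{j+1})$ and $h_j(x_i^+,x_j,x_{j+1})$ are invariant functions of the variables in this clique. It follows that the $i$-th summand of \eqref{eq:fan} is a difference of two $\Gamma_i$-monomials.
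\end{proof}

We now define a category $\Pl_0$ with objects $\langle n\rangle$, $n\geq 0$. A morphism $f:\langle m\rangle\to\langle n\rangle$ is a function
\[
f(x;y)=f(x_0,\dots,x_n;\,y_0,\dots,y_m)
\]
that is planar for the cyclic order $x_0,\dots,x_n,y_m,\dots,y_0$, and that vanishes unless
\begin{equation}\label{eq:supp}
x_0=y_0,\qquad x_n=y_m,\qquad x_{i-1}\neq x_i,\qquad y_{j-1}\neq y_j
\end{equation}
for all $1\leq i\leq n$ and $1\leq j\leq m$. In a string diagram, $f$ would be a box with $m$ incoming and $n$ outgoing strings, and the variables would label the regions between the strings.

For $g:\langle n\rangle\to\langle l\rangle$ and $f':\langle m'\rangle\to\langle n'\rangle$ we put
\begin{align}
(g\circ f)(z;y)&=\int g(z;x)f(x;y)\,dx_0\cdots dx_n,\label{eq:comp}\\
(f\ot f')(x;y)&=f(x_0,\dots,x_n;y_0,\dots,y_m)\,f'(x_n,\dots,x_{n+n'};y_m,\dots,y_{m+m'}).\label{eq:tens}
\end{align}
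The identity of $\langle n\rangle$ is $\prod_i[x_i=y_i]\prod_i[x_{i-1}\neq x_i]$. We write $\one=\langle 0\rangle$ and $I=\langle 1\rangle$, so that $\langle n\rangle=I^{\ot n}$. We define $\coev:\one\to I\ot I$ and $\ev:I\ot I\to\one$ by
\[
\coev(x_0,x_1,x_2;y_0)=[x_0=x_2=y_0\neq x_1],\qquad
\ev(x_0;y_0,y_1,y_2)=[y_0=y_2=x_0\neq y_1].
\]

\begin{proposition}\label{pr:sph}
$\Pl_0$ is a strict $k$-linear spherical category with $\End(\one)=k$. Its objects are self-dual, and the trace of $f\in\End(\langle n\rangle)$ is
\begin{equation}\label{eq:tr}
\mathrm{tr}(f)=\int f(x;x)\,dx_1\cdots dx_n.
\end{equation}
\end{proposition}

\begin{proof}
The identities, $\ev$ and $\coev$ are clearly planar, and the condition \eqref{eq:supp} is preserved by \eqref{eq:comp} and \eqref{eq:tens}. The variables of the two factors in \eqref{eq:tens} lie on opposite sides of the segment joining $x_n$ and $y_m$, endpoints included. So $f\ot f'$ is planar.

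To see that $g\circ f$ is planar, consider $g(z;x)f(x';y)$ with the cyclic order
\[
z_0,\dots,z_l,\ x_n,\dots,x_0,\ x'_0,\dots,x'_n,\ y_m,\dots,y_0.
\]
This function is planar, because the two factors involve complementary intervals of vertices. The vertices $x_0$ and $x'_0$ span a side of the polygon, so multiplication by $[x_0=x'_0]$ preserves planarity. By Lemma \ref{le:planar}(ii), so does integration over $x'_0$ and $x_0$. After this, $x_1$ and $x'_1$ span a side, and we can repeat the step. After $n+1$ steps we arrive at $g\circ f$.

Composition is associative because the order of integration is irrelevant. The tensor product is associative by \eqref{eq:tens}. In \eqref{eq:comp}, the variables $x_0$ and $x_n$ are pinned to $z_0$ and $z_l$ by \eqref{eq:supp}. Therefore, in a composite of two tensor products, the variable shared by the two halves is pinned and the others can be integrated separately. This gives the interchange law. An endomorphism of $\one$ is a multiple of $[x_0=y_0]$.

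Next we compute
\begin{align*}
&\bigl((\id\ot\ev)\circ(\coev\ot\id)\bigr)(x;y)\\
&\qquad=\int[x_0=u_0\neq x_1=u_1=u_3\neq u_2]\,[u_0=u_2=y_0\neq u_1]\,[u_3=y_1]\,du
=\id_I(x;y),
\end{align*}
and the other zigzag identity is its mirror image. So $\langle n\rangle$ is its own left and right dual, the duality morphisms in both cases being the nested copies $\ev_n$ and $\coev_n$ of $\ev$ and $\coev$. Write $\bar x$ for the tuple $x$ in reverse order. Then $\ev_n$ and $\coev_n$ express that the second half of a tuple is the reverse of the first half, so the left dual and the right dual of a morphism $f$ are both given by $f^*(x;y)=f(\bar y;\bar x)$. Hence $\Pl_0$ is pivotal.

One of the two traces of $f$ is \eqref{eq:tr}. The other is the integral of $f(x;x)$ over $x_0,\dots,x_{n-1}$. Consider the indicator function of an orbit of tuples with $r$ distinct entries. If we fix any one variable, then what remains of the orbit is a single open cell of dimension $r-1$. So both integrals are $(-1)^{r-1}$, and the two traces agree.
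\end{proof}

Let $\Pl$ be the additive Karoubi envelope of $\Pl_0$, and let $\C$ be the quotient of $\Pl$ by the negligible morphisms. We use the same notation for objects and morphisms of $\Pl$ and for their images in $\C$.

\begin{theorem}\label{th:cat}
$\C$ is a semisimple spherical tensor category of moderate growth. It is generated by $I$, which is a self-dual simple object of dimension $-1$, not isomorphic to $\one$.
\end{theorem}

\begin{proof}
To a morphism $f:\langle m\rangle\to\langle n\rangle$ we associate the kernel
\[
\widetilde f(x_1,\dots,x_n;y_1,\dots,y_m)=f(\infty,x_1,\dots,x_n;\infty,y_1,\dots,y_m).
\]
It is a morphism $V_m\to V_n$ in the Delannoy category. By \eqref{eq:supp}, \eqref{eq:comp} and \eqref{eq:tr}, the linear map $f\mapsto\widetilde f$ preserves composition and traces. A nilpotent endomorphism in $\Pl$ is given by a nilpotent matrix of morphisms of $\Pl_0$. Applying $f\mapsto\widetilde f$ to the entries, we get a nilpotent endomorphism in the Delannoy category with the same trace, and this trace is zero by \eqref{eq:nil}. So Theorem \ref{th:ss} applies.

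By \eqref{eq:supp}, we have $\End_{\Pl}(I)=k$ and $\Hom_{\Pl}(\one,I)=0$. By \eqref{eq:tr},
\[
\dim I=\int[x_1\neq x_0]\,dx_1=-1.
\]
Hence $I$ is simple in $\C$, and $I\not\cong\one$.

Since $\C$ is semisimple, Lemma \ref{le:planar}(i) gives
\[
\mathrm{length}(I^{\ot n})\leq\dim_k\End_\C(I^{\ot n})\leq 24^{2n}.
\]
Every object $X$ is a direct summand of a sum of $s$ tensor powers of $I$ with exponents at most $d$, for some $s$ and $d$. Then $X^{\ot n}$ has length at most $s^n24^{2dn}$.
\end{proof}

\section{A simple Frobenius algebra that is not exact. Applications}\label{se:alg}

We define $m:I\ot I\to I$ by
\begin{equation}\label{eq:m}
m(x_0,x_1;y_0,y_1,y_2)=[x_0=y_0]\,[x_1=y_2]\,c(y_0,y_1,y_2).
\end{equation}
This function is planar and satisfies \eqref{eq:supp}.

\begin{lemma}\label{le:m}
We have
\begin{align}
m\circ(m\ot\id)&=m\circ(\id\ot m),\label{eq:ass}\\
\ev\circ(m\ot\id)&=\ev\circ(\id\ot m).\label{eq:cyc}
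\end{align}
\end{lemma}

\begin{proof}
Apart from the factor $[x_0=y_0][x_1=y_3]$, the two sides of \eqref{eq:ass} are
\[
c(y_0,y_1,y_2)\,c(y_0,y_2,y_3)\qquad\text{and}\qquad c(y_1,y_2,y_3)\,c(y_0,y_1,y_3).
\]
Each of these says that $y_0,y_1,y_2,y_3$ are distinct and in positive cyclic order. Apart from the factor $[x_0=y_0=y_3]$, the two sides of \eqref{eq:cyc} are $c(y_0,y_1,y_2)$ and $c(y_1,y_2,y_3)$. They are equal when $y_0=y_3$.
\end{proof}

Let $E=I\ot I\ot I$. We regard $E$ as a matrix algebra over the middle factor, the outer factors serving as row and column indices. More precisely, we put
\begin{align}
\mu&=(\id\ot m\ot\id)\circ(\id\ot\id\ot\ev\ot\id\ot\id):\ E\ot E\to E,\label{eq:mu}\\
\beta&=\ev_3:\ E\ot E\to\one .\notag
\end{align}
Here $\id=\id_I$. By \eqref{eq:ass}, $\mu$ is associative. The pairing $\beta$ is non-degenerate, since it is the duality pairing of $E$. Moreover,
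\begin{equation}\label{eq:inv}
\beta\circ(\mu\ot\id_E)=\beta\circ(\id_E\ot\mu).
\end{equation}
Indeed, both sides contract the six index factors of $E\ot E\ot E$ in the same way, and on the three middle factors they are the two sides of \eqref{eq:cyc}.

A morphism $u:\one\to E$ in $\Pl_0$ vanishes unless $x_0=x_3=y_0$. So it is determined by the function
\[
u(x,z)=u(\infty,x,z,\infty;\infty),\qquad x,z\in\R,
\]
which vanishes for $x=z$. Thus $\Hom_{\Pl}(\one,E)$ has a basis $p,q$ with
\[
p(x,z)=[x<z],\qquad q(x,z)=[x>z].
\]
These morphisms are planar, being equal to $[x_0=x_3=y_0]$ times $c(x_0,x_1,x_2)$ and $c(x_0,x_2,x_1)$, respectively. We put $e=-p$.

\begin{lemma}\label{le:e}
\begin{enumerate}
\item[(i)] $e$ and $q$ form a basis of $\Hom_\C(\one,E)$.
\item[(ii)] For the product $uv=\mu\circ(u\ot v)$, we have $e^2=e$, $eq=qe=q$ and $q^2=0$.
\item[(iii)] $\beta\circ(e\ot\id_E)=\beta\circ(\id_E\ot e)$.
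\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p',q':E\to\one$ be obtained from $p,q$ by exchanging the roles of the two groups of variables. The sets $\{x<z\}$ and $\{x>z\}$ are disjoint open cells of dimension $2$. Hence
\[
p'\circ p=q'\circ q=1,\qquad p'\circ q=q'\circ p=0,
\]
and no non-zero linear combination of $p$ and $q$ is negligible.

(ii) From \eqref{eq:m} and \eqref{eq:mu} we get
\[
(uv)(x,z)=\int_\R u(x,y)\,v(y,z)\,c(x,y,z)\,dy.
\]
For real arguments, $c(x,y,z)=1$ exactly in the three cases $x<y<z$, $z<x<y$ and $y<z<x$. Since a non-empty open interval has measure $-1$, it follows that
\begin{align*}
(pp)(x,z)&=\textstyle\int_\R[x<y<z]\,dy=-[x<z],\\
(pq)(x,z)&=\textstyle\int_\R[z<x<y]\,dy=-[x>z],\\
(qp)(x,z)&=\textstyle\int_\R[y<z<x]\,dy=-[x>z].
\end{align*}
Finally $qq=0$, because $c(x,y,z)=0$ when $x>y>z$.

(iii) The two sides are the left and the right dual of the morphism $e$. These coincide, as we saw in the proof of Proposition \ref{pr:sph}.
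\end{proof}

From now on we work in $\C$. For $u:\one\to E$, put $L_u=\mu\circ(u\ot\id_E)$ and $R_u=\mu\circ(\id_E\ot u)$. By associativity and Lemma \ref{le:e}(ii), $L_e$ and $R_e$ are commuting idempotents. Let $\pi=L_e\circ R_e$, and let
\[
A=eEe
\]
be the image of $\pi$. Then $A$ is closed under $\mu$, and it is a non-zero algebra with unit $e$.

\begin{theorem}\label{th:main}
The algebra $A$ in the semisimple spherical tensor category $\C$ of moderate growth has the following properties.
\begin{enumerate}
\item[(i)] $A$ is simple.
\item[(ii)] $A$ is a symmetric Frobenius algebra.
\item[(iii)] $\End_A(A)\cong k[t]/(t^2)$. Consequently $\C_A$ is not semisimple, and $A$ is not exact.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $m\neq0$ in $\C$, since $e^2=e\neq 0$. As $I$ is simple, $m$ is an epimorphism. The tensor product is exact, so $m_2=m\circ(m\ot\id):I^{\ot3}\to I$ is an epimorphism as well.

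We first show that $EJE=E$ for every non-zero subobject $\iota:J\to E$. The morphism
\[
\varphi=(\ev\ot\id\ot\ev)\circ(\id\ot\iota\ot\id):\ I\ot J\ot I\to I
\]
corresponds to $\iota$ under duality. So it is non-zero, and therefore an epimorphism. By \eqref{eq:mu}, the multiplication $E\ot J\ot E\to E$ is the composite
\[
(\id\ot m_2\ot\id)\circ(\id\ot\id\ot\varphi\ot\id\ot\id).
\]
This is an epimorphism, as claimed.

Now let $J$ be a non-zero ideal of $A$. Then $J=eJe$, and
\[
A=eEe=e(EJE)e=(eEe)J(eEe)=AJA\subseteq J.
\]

(ii) By \eqref{eq:inv}, we have $\beta\circ(R_e\ot\id_E)=\beta\circ(\id_E\ot L_e)$. Using \eqref{eq:inv}, Lemma \ref{le:e}(iii), and \eqref{eq:inv} again, we also find
\[
\beta\circ(L_e\ot\id_E)=\beta\circ(e\ot\mu)=\beta\circ(\mu\ot e)=\beta\circ(\id_E\ot R_e).
\]
Hence $\beta\circ(\pi\ot\id_E)=\beta\circ(\id_E\ot\pi)$. So the decomposition $E=A\oplus\mathrm{Ker}\,\pi$ is orthogonal for $\beta$, and the restriction of $\beta$ to $A\ot A$ is non-degenerate.

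Let $\lambda:A\to\one$ be the restriction of $\beta\circ(e\ot\id_E)$. On $A\ot A$ we have
\[
\lambda\circ\mu=\beta\circ(e\ot\mu)=\beta\circ(L_e\ot\id_E)=\beta,
\]
so $A$ is Frobenius. Since $\beta$ is both the left and the right duality pairing of $E$, the two morphisms $E\to E^*=E$ that it induces are the identity. If $j:A\to E$ is the inclusion, then the two morphisms $A\to A^*$ induced by $\lambda\circ\mu$ are both equal to $j^*\circ j$. Thus $A$ is symmetric.

(iii) By Lemma \ref{le:e}(i) and (ii), every morphism $\one\to E$ is fixed by $\pi$. Hence $\Hom_\C(\one,A)$ has the basis $e,q$, where $e$ is the unit and $q^2=0$. Now apply \eqref{eq:end}.
\end{proof}

Our first application concerns the conditions (a), (b) and (c) from the Introduction.

\begin{corollary}\label{co:abc}
The category $\C$ contains an algebra that satisfies {\rm (b)} but not {\rm (a)}, and an algebra that satisfies {\rm (c)} but not {\rm (b)}.
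\end{corollary}

\begin{proof}
The first algebra is $A$. For the second, let $B=\one\oplus I$ be obtained by adjoining a unit to $(I,m)$. Since $I$ is simple and $I\not\cong\one$, the only subobjects of $B$ are $0$, $\one$, $I$ and $B$. So the non-zero ideals are $I$ and $B$. They are idempotent, because $m$ is an epimorphism. Finally $B$ is not simple, and it is not a product of two non-zero algebras because $\Hom_\C(\one,B)=k$.
\end{proof}

\begin{corollary}\label{co:bimod}
The tensor product over $A$ is not exact. The monoidal category of $A$-bimodules in $\C$ has a simple unit object, but it is not rigid.
\end{corollary}

\begin{proof}
Let $M=A/qA$. If we apply $M\ot_A-$ to the inclusion $Aq\to A$, then we obtain the natural morphism
\[
\psi:\ Aq/qAq\to A/qA.
\]
The subobject $qAq$ is the image of $L_q\circ R_q:A\to A$, and $\Hom_\C(\one,-)$ is exact. Hence
\[
\Hom_\C(\one,qAq)=q\,\Hom_\C(\one,A)\,q=0.
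\]
So $q$ defines a non-zero morphism $\one\to Aq/qAq$. It is killed by $\psi$, and $\psi$ is not a monomorphism.

Tensoring the bimodule $A\ot M$ over $A$ with the monomorphism of bimodules $Aq\ot A\to A\ot A$ gives $\id_A\ot\psi\ot\id_A$, which is not a monomorphism either. Tensoring with a dualizable object is exact, so the category of bimodules is not rigid. Its unit object $A$ is simple by Theorem \ref{th:main}(i).
\end{proof}

The proof in \cite{CSZ} builds on a theorem of Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite[Theorem 11]{KMMZ} about simple transitive $2$-representations. For a fusion category, the underlying principle is that a category of projective modules without proper non-zero stable ideals is semisimple. Here an ideal of morphisms is called \emph{stable} if it is closed under $f\mapsto\id_Z\ot f$ for all objects $Z$. This principle fails for $\C$.

\begin{corollary}\label{co:2rep}
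The category of projective objects of $\C_A$ has no proper non-zero stable ideal, and it is not semisimple.
\end{corollary}

\begin{proof}
The second assertion follows from Theorem \ref{th:main}(iii). The projective modules are the direct summands of the free modules $X\ot A$. So a non-zero stable ideal contains a non-zero morphism $f:X\ot A\to Y\ot A$. Then it also contains the non-zero morphism
\[
f'=(\ev_Y\ot\id_A)\circ(\id_{Y^*}\ot f):\ Y^*\ot X\ot A\to A,
\]
as well as $g=\mu\circ(\id_A\ot f')$. The image of $g$ is a non-zero two-sided ideal of $A$, so $g$ is an epimorphism. It splits because $A$ is projective. Hence the stable ideal contains $\id_A$, and therefore the identity of every projective module.
\end{proof}

\begin{remarks}
(i) If a simple object $X\not\cong\one$ of a fusion category had a non-zero associative multiplication, then the proof of Corollary \ref{co:abc} would apply to $\one\oplus X$, contradicting \cite[Theorem 7.1]{CSZ}. So Lemma \ref{le:m} describes a phenomenon that needs infinitely many simple objects. Theorem \ref{th:cat} shows that it does not need superexponential growth.

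(ii) We have not determined the negligible morphisms of $\Pl$. All the identities that we used hold in $\Pl$, and we only needed to know that $\id_I$ and the non-zero combinations of $p$ and $q$ survive in $\C$. The traces that show this are all equal to $\pm1$ or $0$, which is why the characteristic of $k$ plays no role.
\end{remarks}

\end{document}
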